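\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[centering,text={14.5cm,23cm}]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\DD}{\mathbb{D}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\shX}{\mathcal{X}}
\newcommand{\hX}{\widehat{\mathcal{X}}}
\newcommand{\shC}{\mathcal{C}}
\newcommand{\shO}{\mathcal{O}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\KN}{\mathrm{KN}}
\newcommand{\gp}{\mathrm{gp}}
\newcommand{\lra}{\longrightarrow}
\DeclareMathOperator{\Arg}{Arg}
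\DeclareMathOperator{\Specan}{Specan}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Kato--Nakayama spaces via an inward flow]
{Kato--Nakayama spaces of toric degenerations via an inward flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of Arg\"uz's theorem that the Kato--Nakayama space
of the central fibre determines the topology of a toric degeneration with
strongly semi-simple singularities. We realize the Kato--Nakayama space of the
total space as the zero set of a momentum map, and trivialize it by the flow of
a vector field. Neither the rounding theorem of Nakayama and Ogus nor
Siebenmann's theorem is used. The proof covers all semi-simple singularities
and is compatible with real structures.
\end{abstract}

\maketitle
\tableofcontents

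\section*{Introduction.}

Toric degenerations were introduced by Gross and Siebert \cite{GS} as an
algebro-geometric counterpart of the torus fibrations predicted by
Strominger--Yau--Zaslow \cite{SYZ}. In such a degeneration
$\delta:\shX\to\DD$ over a disc of radius $R$, the central fibre $X_0$ is a
union of toric varieties, and it inherits a log structure from $\shX$. The
associated \emph{Kato--Nakayama space} $X_0^\KN$ \cite{KN} comes with a map
$\delta^\KN:X_0^\KN\to U(1)$. Arg\"uz \cite{Ar} studies torus fibrations and
real loci on this space, and transfers them to the general fibre by means of
the following theorem, proved in \cite[Thm.~3.1]{Ar} for \emph{strongly}
semi-simple singularities.

\begin{theorem}(see Theorem~\ref{Thm: main})
For a toric degeneration $\delta:\shX\to\DD$ with semi-simple singularities,
$\shX\setminus X_0\to\DD\setminus\{0\}$ is a topological fibre bundle, and in
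polar coordinates it is isomorphic to
\[
\delta^\KN\times\id:X_0^\KN\times(0,R)\lra U(1)\times(0,R).
\]
Hence the fibre of $\delta$ over $re^{i\varphi}\neq0$ is homeomorphic to the
fibre $X_0^\KN(e^{i\varphi})$ of $\delta^\KN$.
\end{theorem}

The purpose of this article is to prove this by Ehresmann's method. For a
normal crossings degeneration the method applies directly, because $\shX^\KN$
is a manifold with corners and one can flow inwards from its boundary. For a
toric degeneration the components $D_1,\dots,D_N$ of $X_0$ need not be Cartier,
the log structure need not be coherent, and there is no evident smooth structure
on $\shX^\KN$.

We therefore pass to the Cox space
\[
\hX=\Specan\bigoplus_{a\in\ZZ^N}\shO_\shX(a_1D_1+\dots+a_ND_N).
\]
Here the canonical sections $s_v$ of the divisors $D_v$ are coordinates: locally
$\hX$ is a product, with $(s_1,\dots,s_N)$ one of the projections. In
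\S\ref{Sect: level set} we write down a smooth map $\mu:\hX\to\RR^N$ and obtain
the following from the monotonicity of the logarithm.

\begin{proposition}(= Proposition~\ref{Prop: level set})
The space $\shX^\KN$ is homeomorphic to the subset of $\hX$ where $\mu=0$ and
all $s_v$ are real and non-negative.
\end{proposition}

In \S\ref{Sect: topology} we find a vector field which preserves $\mu$ and
increases each $s_v$ where it vanishes. Its flow proves the theorem. In
\S\ref{Sect: real} we average the vector field to obtain the version with real
structures, cf.\ \cite[Prop.~6.4]{Ar}.

\medskip
\textbf{Related work:}
The proof in \cite{Ar} is a reduction to the relative rounding theorem of
Nakayama and Ogus \cite[Thm.~5.1]{NO}. That theorem is proved by first
trivializing the toric models, and then globalizing with a theorem of Siebenmann
\cite{Si}, which rests on the torus trick of Kirby and Edwards--Kirby \cite{EK}.
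For the general semi-simple case, \cite{Ar} refers to an orbifold analysis in
unpublished notes of Gross; the recent account of Bai and Haney \cite{BH} also
builds on \cite{NO}. Our argument needs no topological trivialization of the
models, no relative coherence and no deformation theory of homeomorphisms. It is
specific to one-dimensional bases, whereas \cite{NO} allows any fine base.

The semistable case is classical, see for instance Usui \cite{Us}. Closest to
our last step is the straightening of corners as presented by Rau
\cite[\S4]{Ra}. Sheaves of divisorial algebras come from the theory of Cox rings
\cite{Co,ADHL}, and Cox constructions have been used to simplify locally toric
singularities by Satriano \cite{Sa} and W{\l}odarczyk \cite{Wl}. Representing a
quotient by the zeros of a momentum map is the idea of Kempf and Ness \cite{KeN}.
Lemma~\ref{Lem: Birch} is a form of Birch's theorem \cite{Bi}, and convexity of
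this kind also drives the local analysis in \cite{NO}. What we add is a momentum
map that is defined globally and is \emph{linear} in the $s_v$, so that
ordinary flows can be used at the log singular locus.

\medskip
\emph{Conventions.}
Complex spaces are Hausdorff, $\DD=\{z\in\CC\mid |z|<R\}$, and
$\Arg(z)=z/|z|$. We write $t$ for $\delta$ regarded as a function on $\shX$,
and $e_1,\dots,e_N$ for the standard basis of $\ZZ^N$.


\section{Monomial degenerations and their Kato--Nakayama spaces}
\label{Sect: setup}

\subsection{Monomial degenerations}
We isolate the properties of toric degenerations that will be used.

\begin{definition}
\label{Def: monomial}
A proper holomorphic map $\delta:\shX\to\DD$ is a \emph{monomial degeneration}
if the following holds.
\begin{enumerate}
\item Each point of $\shX$ has a neighbourhood $U$ with an open embedding into a
normal affine toric variety $Y=\Specan\CC[P]$, under which $t=z^\rho$ for some
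$\rho\in P\setminus\{0\}$.
\item The reduced irreducible components $D_1,\dots,D_N$ of
$X_0=\delta^{-1}(0)$ are normal.
\end{enumerate}
We write $m_v>0$ for the order of $t$ along $D_v$, and $m=(m_1,\dots,m_N)$.
\end{definition}

A toric degeneration with semi-simple, or strongly semi-simple, singularities is
a monomial degeneration. Indeed, these notions are defined by requiring (1) with
particular pairs $(P,\rho)$ \cite[Constr.~2.9, Def.~2.10]{Ar}, and the $D_v$ are
toric varieties \cite[Defs.~2.1, 2.2]{Ar}. If (1) is only assumed along $X_0$,
then by properness it holds everywhere after shrinking $\DD$.

For $x\in\shX$ put $I=I(x)=\{v\mid x\in D_v\}$. Replacing $Y$ by an invariant
affine open subset, we can assume that $x$ lies in the closed orbit, hence on
every toric prime divisor. These divisors and the $D_v$ are normal, so their
germs are irreducible. After shrinking $U$, the $D_v$ with $v\notin I$ therefore
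miss $U$, and the $D_v$ with $v\in I$ agree on $U$ with the toric prime divisors
on which $t$ vanishes. We call this a \emph{chart at $x$}.

\subsection{The Kato--Nakayama space}
Let $\M\subset\shO_\shX$ be the sheaf of functions invertible off $X_0$. Then
$\M_x^\gp$ is the group of meromorphic germs with divisor supported on $X_0$.
Taking orders along the $D_v$ gives a homomorphism
\begin{equation}
\label{Eqn: ord}
\ord:\M_x^\gp\lra\ZZ^{I(x)}\subset\ZZ^N
\qquad\text{with kernel }\shO_{\shX,x}^\times.
\end{equation}
The points of $\shX^\KN$ are pairs $(x,\theta)$, where
$\theta:\M_x^\gp\to U(1)$ is a homomorphism with $\theta(f)=\Arg f(x)$ for
$f\in\shO_{\shX,x}^\times$. The topology is the coarsest for which the
projection to $\shX$ and the functions $\theta(f)$, for local sections $f$ of
$\M$, are continuous. It is Hausdorff, and the projection is a homeomorphism
over $\shX\setminus X_0$. As $X_0$ carries the pulled-back log structure,
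$X_0^\KN$ is the subspace of $\shX^\KN$ lying over $X_0$. The map
$\delta^\KN:X_0^\KN\to U(1)$ sends $(x,\theta)$ to $\theta(t)$.


\section{The Kato--Nakayama space as a level set}
\label{Sect: level set}

\subsection{The Cox space}
Fix a monomial degeneration, and consider the $\ZZ^N$-graded sheaf of algebras
\[
\shC=\bigoplus_{a\in\ZZ^N}\shO_\shX(a_1D_1+\dots+a_ND_N)\cdot s^a,
\qquad s^a=s_1^{a_1}\cdots s_N^{a_N}.
\]
Its degree zero part is $\shO_\shX$. A homogeneous germ $fs^a$ is a unit of
$\shC_x$ if and only if $f$ has divisor $-\sum a_vD_v$ near $x$. In particular,
the global section $s_v$ is a unit of $\shC_x$ if and only if $v\notin I(x)$,
and
\[
\hat t=t\cdot s^{-m}
\]
is a unit everywhere.

We compute $\shC$ in a chart at $x$. The sheaf of a toric Weil divisor is the
analytification of the module spanned by the monomials it contains. Here the
algebraic and analytic divisorial sheaves correspond, since both are reflexive
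and they correspond on the smooth locus. Now $z^p$ is regular along the toric
divisors not contained in $\{t=0\}$ if and only if $p\in P+\ZZ\rho$. So $z^ps^a$
lies in $\shC$ if and only if $p\in P+\ZZ\rho$ and
$a_v+\ord_v(z^p)\ge0$ for all $v\in I$. Setting $y^p=z^ps^{-\ord(z^p)}$, we find
that these monomials span the finitely generated $\CC[P]$-algebra
\[
\CC[\,y^p\mid p\in P+\ZZ\rho\,]\otimes\CC[\,s_v\mid v\in I\,]\otimes
\CC[\,s_v^{\pm1}\mid v\notin I\,].
\]
Hence $\shC$ is locally of finite presentation and has an analytic spectrum
$q:\hX\to\shX$. Over the chart there is an open embedding
\begin{equation}
\label{Eqn: product}
(y,s):\ q^{-1}(U)\lra
\Specan\CC[P+\ZZ\rho]\times\prod_{v\in I}\CC\times\prod_{v\notin I}\CC^\times,
\end{equation}
and in these coordinates
\begin{equation}
\label{Eqn: t}
t=y^\rho\prod_{v\in I}s_v^{m_v},\qquad
\hat t=y^\rho\prod_{v\notin I}s_v^{-m_v},\qquad y^\rho\neq0.
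\end{equation}
The grading defines an action of $(\CC^\times)^N$ on the fibres of $q$, with
$g(\lambda w)=\lambda^ag(w)$ for $g$ of degree $a$.

Let $W=\{w\in\hX\mid s(w)\in\RR_{\ge0}^N\}$. For $w\in W$ over $x$ and
$f\in\M_x^\gp$, choose $a$ such that $fs^a$ is a unit of $\shC_x$, and put
\[
\theta_w(f)=\Arg\big((fs^a)(w)\big).
\]
Only the $a_v$ with $v\notin I(x)$ can be varied, and for these $s_v(w)>0$. Thus
$\theta_w(f)$ is independent of $a$, and we obtain a map
\[
\kappa:W\lra\shX^\KN,\qquad w\longmapsto(q(w),\theta_w).
\]
It is continuous because $fs^a$ remains a unit near $x$. Note that
$\theta_w(t)=\Arg\hat t(w)$.

\subsection{The momentum map}
We now select one point in each fibre of $\kappa$. A function on a reduced
complex space is called \emph{smooth} if, under local embeddings into $\CC^n$,
it is the restriction of a $C^\infty$ function.

\begin{construction}
\label{Constr: mu}
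Choose a locally finite cover of $\shX$ by open sets $U$, each with a finite set
$G_U$ of homogeneous sections which together with the $s_v$ generate $\shC|_U$.
Choose smooth functions $\chi_U\ge0$ with compact support in $U$ and without
common zero. Let $(u_j)_{j\in J}$ be the following locally finite family of
smooth functions on $\hX$. Each $u_j$ comes from a section $g_j$ of $\shC$ and
has a \emph{weight} $b_j\in\ZZ^N$.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|c}
g_j&u_j&b_j\\ \hline
s_v&\re s_v&e_v\\
\hat t&|\hat t|^2&-2m\\
g\in G_U&(\chi_U\circ q)\,|g|^2&2\deg g
\end{array}
\]
Thus $u_j\ge0$ on $W$, and $u_j(\lambda w)=\lambda^{b_j}u_j(w)$ for
$\lambda\in\RR_{>0}^N$. Define
\[
\mu=\sum_ju_j\,b_j:\hX\lra\RR^N,\qquad S=W\cap\mu^{-1}(0).
\]
\end{construction}

The generators embed $q^{-1}(U)$ as a closed subset of
$U\times\CC^N\times\CC^{G_U}$. Since the $\chi_U$ have no common zero, it follows
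that
\begin{equation}
\label{Eqn: compact}
\{w\in W\mid q(w)\in A,\ \textstyle\sum_ju_j(w)\le c\}\quad\text{is compact}
\end{equation}
for every compact $A\subset\shX$ and every $c\in\RR$.

\begin{lemma}
\label{Lem: Birch}
The map $q:S\to\shX$ is proper and surjective. For $w\in S$ over $x$, the
numbers $u_j(w)$ depend only on $x$, and if $u_j(w)>0$ then $g_j$ is a unit of
$\shC_x$.
\end{lemma}

\begin{proof}
We work over a compact set $A\subset\shX$, so we may take $J$ finite. The
\emph{relations}
\[
K=\{k\in\RR_{\ge0}^J\mid\textstyle\sum_jk_jb_j=0\}
\]
form a rational polyhedral cone, generated by finitely many integral vectors.
If $k\in K$ is integral, then on $W$ the function $\prod u_j^{k_j}$ is a product
of cut-off functions and of $|h|$, where $h$ is a monomial of degree zero in the
$g_j$. So $h$ is a local section of $\shO_\shX$, and $\prod u_j^{k_j}$ is the
pull-back of a continuous function on $\shX$. Take logarithms, with
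$0\log0=0$, and form non-negative combinations of the generators. We find a
constant $c$ such that for all $k\in K$ and all $w\in W$ over $A$,
\begin{equation}
\label{Eqn: log}
\sum_jk_j\log u_j(w)\in[-\infty,\infty)
\quad\text{depends only on $k$ and $q(w)$,}
\end{equation}
and is at most $c\sum_jk_j$. The point is that \emph{for $w\in S$, the vector
$u=(u_j(w))_j$ is itself a relation.}

Taking $k=u$ gives $\sum u_j(\log u_j-c)\le0$. This bounds $u$, so $q|_S$ is
proper by \eqref{Eqn: compact}.

Let $w'\in S$ be another point over $x$, with vector $u'$. Applying
\eqref{Eqn: log} to $k=u$ and to $k=u'$ shows that $u$ and $u'$ have the same
support and, on subtracting, that
\[
\sum_{u_j>0}(u_j-u_j')(\log u_j-\log u'_j)=0.
\]
The logarithm is strictly increasing, so $u=u'$.

Suppose $u_j(w)>0$. Writing $u$ in terms of the generators of $K$, we find an
integral relation $k$ with $k_j>0$ and with support contained in that of $u$.
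The corresponding $h$ does not vanish at $x$. Hence its factor $g_j$ is a unit.

Finally, for $x\notin X_0$ the fibre of $W$ over $x$ is $\RR_{>0}^N$. By
\eqref{Eqn: compact}, $\sum u_j$ attains a minimum on it. The derivative of
$\sum u_j$ along the action of $\RR^N_{>0}$ is $\mu$, so the minimum is attained
in $S$. Thus the closed set $q(S)$ contains the dense set $\shX\setminus X_0$.
\end{proof}

Applying the last assertion of the lemma to $g_j=s_v$, we see that for $w\in S$
over $x$,
\begin{equation}
\label{Eqn: I}
s_v(w)=0\quad\Longleftrightarrow\quad v\in I(x).
\end{equation}

\begin{proposition}
\label{Prop: level set}
The map $\kappa:S\to\shX^\KN$ is a homeomorphism.
\end{proposition}

\begin{proof}
Let $w\in S$ and $\kappa(w)=(x,\theta)$. Pick $U$ with $\chi_U(x)>0$, and let
$g=fs^a$ be an element of $G_U$ or one of the $s_v$. By Lemma~\ref{Lem: Birch},
$|g(w)|$ is determined by $x$. If it is not zero then $g$ is a unit, and so
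$\Arg g(w)=\theta(f)$. Thus $(x,\theta)$ determines the values of all generators
at $w$, and $\kappa$ is injective.

Given any $(x,\theta)\in\shX^\KN$, choose $w\in S$ over $x$. The character
$\theta_w/\theta$ of $\M_x^\gp$ is trivial on $\shO^\times_{\shX,x}$. By
\eqref{Eqn: ord} and the divisibility of $U(1)$, it has the form
$f\mapsto\lambda^{\ord f}$ with $\lambda\in U(1)^{I(x)}\subset(\CC^\times)^N$.
By \eqref{Eqn: I}, passing from $w$ to $\lambda w$ changes neither $s$ nor any
$u_j$. Hence $\lambda w\in S$, and
$\theta_{\lambda w}(f)=\lambda^{-\ord f}\theta_w(f)=\theta(f)$. So $\kappa$ is
surjective.

Over any compact subset of $\shX$, $\kappa$ is now a continuous bijection from a
compact space to a Hausdorff space. Since $\shX$ is locally compact, $\kappa$ is
a homeomorphism.
\end{proof}

\begin{example}
Consider the local model $z_1z_2=tz_3$ of a focus-focus point, where $\M$ is not
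coherent, cf.\ \cite[Ex.~1.8]{Ar}. With $D_v=\{z_v=t=0\}$ and $y_v=z_v/s_v$, the
Cox space is $\CC^4\times\CC^\times$ with coordinates
$s_1,s_2,y_1,y_2,\hat t$. Use the sections $s_v$, $y_v$, $\hat t^{\pm1}$ without
cut-offs, and put $h=2|\hat t|^2-2|\hat t|^{-2}$. For real $s$, the equation
$\mu=0$ reads $s_v=h+2|y_v|^2$. Therefore
\[
S=\big\{(y_1,y_2,\Arg\hat t,h)\in\CC^2\times U(1)\times\RR\ \big|\
h\ge-2\min(|y_1|^2,|y_2|^2)\big\}
\]
is the region above the graph of a continuous function. The graph is
$X_0^\KN\simeq\CC^2\times U(1)$, and $\partial/\partial h$ points inwards. In
the next section we construct such a vector field in general.
\end{example}


\section{The topology of monomial degenerations}
\label{Sect: topology}

\begin{theorem}
\label{Thm: main}
Let $\delta:\shX\to\DD$ be a monomial degeneration. Then
$\delta^\KN:X_0^\KN\to U(1)$ is a topological fibre bundle, and there is a
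retraction $\beta:\shX^\KN\to X_0^\KN$ preserving $\theta(t)$ such that
\[
(\beta,|t|):\shX^\KN\lra X_0^\KN\times[0,R)
\]
is a homeomorphism. In particular, $\shX\setminus X_0\to\DD\setminus\{0\}$ is a
fibre bundle isomorphic to
$\delta^\KN\times\id:X_0^\KN\times(0,R)\to U(1)\times(0,R)$, and $\beta$ maps
$\delta^{-1}(re^{i\varphi})$ homeomorphically onto $X_0^\KN(e^{i\varphi})$ for
$0<r<R$.
\end{theorem}

If $\shX\setminus X_0$ is smooth, the spaces on which we integrate vector fields
are manifolds. To allow singular fibres we recall why flows exist on any reduced
complex space $Z$. By a \emph{vector field} on $Z$ we mean one that is locally a
finite combination, with smooth real coefficients, of fields $\zeta+\bar\zeta$
with $\zeta$ a derivation of $\shO_Z$. Embed $Z$ locally in $\CC^n$, with ideal
generated by $F=(F_1,\dots,F_l)$. Each $\zeta$ extends to a holomorphic vector
field preserving this ideal. So a vector field $\xi$ on $Z$ has a smooth
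extension satisfying $\xi F=BF$ for a smooth matrix $B$. Along a trajectory $F$
solves a linear differential equation, and hence trajectories starting in $Z$
stay in $Z$. Consequently $\xi$ acts on smooth functions and has a unique
continuous local flow on $Z$. As usual, a half-trajectory that remains in a
compact set is defined for all time.

\begin{lemma}
\label{Lem: field}
On an open neighbourhood $\Omega$ of $S$ in $\hX$ there is a vector field $\xi$
such that
\begin{enumerate}
\item[(a)] $\xi\mu=0$, $\xi(\Arg\hat t)=0$, and $\xi(\im s_v)$ is a smooth
multiple of $\im s_v$ for all $v$;
\item[(b)] $\xi(\re s_v)>0$ at the points of $S$ with $s_v=0$;
\item[(c)] $\xi|t|>0$ at the points of $S$ with $t\neq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The conditions are preserved under gluing by a partition of unity. So it is
enough to find $\xi$ near a given point $w\in S$. Take a chart at $x=q(w)$, with
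coordinates \eqref{Eqn: product}. For $v\in I$ let
$\partial_v=\partial/\partial\re s_v$. For $\eta\in\RR^N$ let $E_\eta$ generate
the action of the one-parameter group $(e^{\tau\eta_1},\dots,e^{\tau\eta_N})$.
Define
\[
\xi_0=\sum_{v\in I}m_v\partial_v\qquad\text{if }I\neq\emptyset.
\]
If $I=\emptyset$, choose instead a homomorphism $n:P^\gp\to\RR$ with
$n(\rho)=1$, and let $\xi_0$ generate the flow $y^p\mapsto e^{\tau n(p)}y^p$
fixing $s$. In this case $\xi_0t=t$. By \eqref{Eqn: t}, the fields $\partial_v$,
$E_\eta$ and $\xi_0$ satisfy the last two conditions in (a), and so do their
combinations with smooth real coefficients.

Let $L\subset\RR^N$ be the span of the weights $b_j$ with $u_j(w)>0$. It
contains $m$, and it contains $e_v$ for $v\notin I$. The linear map
\[
\eta\longmapsto(E_\eta\mu)(w)=\sum_ju_j(w)\,\langle\eta,b_j\rangle\,b_j
\]
is symmetric with kernel $L^\perp$, so its image is $L$. Next, each $u_j$ other
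than the $\re s_v$ is non-negative on all of $\hX$, so its derivatives vanish
wherever it does. Therefore
\[
(\partial_v\mu)(w)\equiv e_v\pmod L\qquad\text{for }v\in I.
\]
This has two consequences. First, the vectors $(\partial_v\mu)(w)$ and
$(E_\eta\mu)(w)$ span $\RR^N$. Choose $\xi_1,\dots,\xi_N$ among the $\partial_v$
and $E_\eta$ such that the $\xi_i\mu$ form a basis at $w$, and hence near $w$.
Second, $(\xi_0\mu)(w)\in L$: if $I\ne\emptyset$ it is congruent to $m$, and if
$I=\emptyset$ then $L=\RR^N$. Choose $\eta$ such that $(\xi_0+E_\eta)\mu$
vanishes at $w$. Solving a linear system, we obtain smooth functions $c_i$ near
$w$, with $c_i(w)=0$, such that
\[
\xi=\xi_0+E_\eta+\sum_ic_i\,\xi_i
\]
satisfies $\xi\mu=0$. This gives (a).

If $I=\emptyset$, then (b) is vacuous, and (c) holds because $\xi t=\xi_0t=t$.
If $I\neq\emptyset$, then $\xi(\re s_v)(w)=m_v>0$ for $v\in I$ by
\eqref{Eqn: I}, which gives (b) near $w$. Moreover, on $S\cap\{t\neq0\}$ we have
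by \eqref{Eqn: t}
\[
\xi\log|t|=\xi\log|y^\rho|+\sum_{v\in I}m_v\,\frac{\xi(\re s_v)}{s_v}.
\]
On approaching $w$, the first term stays bounded and all others tend to
$+\infty$. So (c) holds near $w$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm: main}]
Identify $\shX^\KN$ with $S$ by Proposition~\ref{Prop: level set}. Then
$X_0^\KN$ becomes $S_0=S\cap\{t=0\}$, the function $\theta(t)$ becomes
$\Arg\hat t$, and $|t|:S\to[0,R)$ is proper. Let $\phi_\tau$ be the flow of the
vector field of Lemma~\ref{Lem: field}. By (a) it preserves $\Arg\hat t$ and the
set
\[
\tilde S=\{w\in\Omega\mid s(w)\in\RR^N,\ \mu(w)=0\}.
\]
Inside $\tilde S$, the set $S$ is closed and is given by $s_v\ge0$ for all $v$,
while $S\setminus S_0$ is open and is given by $s_v>0$ for all $v$. By (b), a
trajectory through a point of $S_0$ lies outside $S$ just before and in
$S\setminus S_0$ just after. Hence no trajectory leaves $S$ in forward time, and
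none meets $S_0$ twice. By (c), $|t|$ increases strictly along trajectories
in $S$.

No half-trajectory, forward or backward, stays in a compact subset of $S$.
Otherwise its limit set would be a non-empty flow-invariant subset of $S$. By
monotonicity $|t|$ would be constant on this set, contradicting strict increase.

Since $|t|$ is proper on $S$, it follows that $|t|$ tends to $R$ along each
forward trajectory in $S$. It also follows that the backward trajectory of any
$w\in S$ leaves $S$. It does so at a unique point
\[
\beta(w)=\phi_{-T(w)}(w)\in S_0,\qquad T(w)\ge0.
\]
Thus $(\beta,|t|):S\to S_0\times[0,R)$ is bijective. For small $\varepsilon>0$
the conditions
\[
\phi_{-T(w)-\varepsilon}(w')\in\tilde S\setminus S,\qquad
\phi_{-T(w)+\varepsilon}(w')\in S\setminus S_0
\]
on $w'\in S$ are open, hold for $w'=w$, and imply $|T(w')-T(w)|<\varepsilon$. So
$T$ and $\beta$ are continuous. As a proper continuous bijection between locally
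compact Hausdorff spaces, $(\beta,|t|)$ is a homeomorphism.

It remains to prove local triviality over $U(1)$. In a chart, with $n(\rho)=1$
as above, the flow $z^p\mapsto e^{i\alpha n(p)}z^p$ is generated by a vector
field $\vartheta$ with $\vartheta t=it$. A partition of unity gives such a field
on $\shX\setminus X_0$. Fix $0<r<R$. The flow $\psi_\alpha$ of $\vartheta$
preserves the compact set $\{|t|=r\}$, so it is complete there, and
$t\circ\psi_\alpha=e^{i\alpha}t$. Transport it to $X_0^\KN$ by $\beta$. Then
$(\alpha,w)\mapsto\psi_\alpha(w)$, with $w$ in one fibre, trivializes
$\delta^\KN$ over any proper open arc of $U(1)$.
\end{proof}

\begin{remark}
Nothing was assumed about the pairs $(P,\rho)$. For instance, the theorem allows
the local model $z_1z_2=tz_3z_4$. Its general fibre has a node and is not a
topological manifold, so this case lies outside \cite[Thm.~5.1]{NO}.
\end{remark}


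\section{Compatibility with real structures}
\label{Sect: real}

Let $\iota$ be an anti-holomorphic involution of $\shX$ with
$t\circ\iota=\bar t$, and write $f^\iota=\overline{f\circ\iota}$. The lift of
$\iota$ to $\shX^\KN$, again denoted $\iota$, sends $(x,\theta)$ to
$(\iota x,\theta')$ with $\theta'(f^\iota)=\overline{\theta(f)}$.

\begin{proposition}
\label{Prop: real}
The retraction $\beta$ and the flow $\psi$ on $X_0^\KN$ can be chosen so that
$\beta\circ\iota=\iota\circ\beta$ and
$\psi_\alpha\circ\iota=\iota\circ\psi_{-\alpha}$. In particular, for $0<r<R$ the
homeomorphism $\delta^{-1}(\pm r)\simeq X_0^\KN(\pm1)$ identifies the real loci.
\end{proposition}

\begin{proof}
The involution permutes the $D_v$. Let $\sigma$ be the corresponding permutation
of the coordinates of $\RR^N$. The rule $(fs^a)^\iota=f^\iota s^{\sigma a}$ fixes
$\hat t$, and defines an anti-holomorphic involution of $\hX$ by
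$g^\iota(\iota w)=\overline{g(w)}$. This involution preserves $W$ and commutes
with $\kappa$. In Construction~\ref{Constr: mu}, include along with each triple
$(U,G_U,\chi_U)$ its conjugate $(\iota U,G_U^\iota,\chi_U\circ\iota)$. Then
$\mu\circ\iota=\sigma\circ\mu$, so $S$ and the conditions of
Lemma~\ref{Lem: field} are invariant under $\iota$. Now run the proof of
Theorem~\ref{Thm: main} with $\frac12(\xi+\iota_*\xi)$ on
$\Omega\cap\iota\Omega$ in place of $\xi$, and with
$\frac12(\vartheta-\iota_*\vartheta)$ in place of $\vartheta$.
\end{proof}


\begin{thebibliography}{ADHL}

\bibitem[Ar]{Ar} H.~Arg\"uz,
\emph{Real loci in (log-) Calabi--Yau manifolds via Kato--Nakayama spaces of
toric degenerations}, arXiv:1610.07195.

\bibitem[ADHL]{ADHL} I.~Arzhantsev, U.~Derenthal, J.~Hausen, A.~Laface,
\emph{Cox rings}, Cambridge University Press, 2015.

\bibitem[BH]{BH} S.~Bai, S.~Haney,
\emph{On intrinsic homological mirror symmetry for toric degenerations},
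arXiv:2609.21720.

\bibitem[Bi]{Bi} M.~W.~Birch,
\emph{Maximum likelihood in three-way contingency tables},
J.~Roy.\ Statist.\ Soc.\ Ser.~B \textbf{25} (1963), 220--233.

\bibitem[Co]{Co} D.~Cox,
\emph{The homogeneous coordinate ring of a toric variety},
J.~Algebraic Geom.\ \textbf{4} (1995), 17--50.

\bibitem[EK]{EK} R.~Edwards, R.~Kirby,
\emph{Deformations of spaces of imbeddings},
Ann.\ of Math.\ \textbf{93} (1971), 63--88.

\bibitem[GS]{GS} M.~Gross, B.~Siebert,
\emph{Mirror symmetry via logarithmic degeneration data I},
J.~Differential Geom.\ \textbf{72} (2006), 169--338.

\bibitem[KN]{KN} K.~Kato, C.~Nakayama,
\emph{Log Betti cohomology, log \'etale cohomology, and log de Rham cohomology
of log schemes over $\CC$}, Kodai Math.~J.\ \textbf{22} (1999), 161--186.

\bibitem[KeN]{KeN} G.~Kempf, L.~Ness,
\emph{The length of vectors in representation spaces},
Lecture Notes in Math.\ \textbf{732}, Springer, 1979, 233--243.

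\bibitem[NO]{NO} C.~Nakayama, A.~Ogus,
\emph{Relative rounding in toric and logarithmic geometry},
Geom.\ Topol.\ \textbf{14} (2010), 2189--2241.

\bibitem[Ra]{Ra} J.~Rau,
\emph{Real semi-stable degenerations, real-oriented blow-ups and straightening
corners}, arXiv:2203.17097.

\bibitem[Sa]{Sa} M.~Satriano,
\emph{Canonical Artin stacks over log smooth schemes},
Math.~Z.\ \textbf{274} (2013), 779--804.

\bibitem[Si]{Si} L.~C.~Siebenmann,
\emph{Deformation of homeomorphisms on stratified sets},
Comment.\ Math.\ Helv.\ \textbf{47} (1972), 123--163.

\bibitem[SYZ]{SYZ} A.~Strominger, S.-T.~Yau, E.~Zaslow,
\emph{Mirror symmetry is $T$-duality},
Nuclear Phys.~B \textbf{479} (1996), 243--259.

\bibitem[Us]{Us} S.~Usui,
\emph{Recovery of vanishing cycles by log geometry},
Tohoku Math.~J.\ \textbf{53} (2001), 1--36.

\bibitem[W{\l}]{Wl} J.~W{\l}odarczyk,
\emph{Cox rings of morphisms and resolution of singularities},
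arXiv:2301.12452.

\end{thebibliography}

\end{document}
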